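# Mukhanov–Sasaki dynamics in Hybrid Loop Quantum Cosmology: error bounds without a Born–Oppenheimer ansatz

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the dynamics of the Mukhanov–Sasaki perturbations in hybrid Loop Quantum Cosmology without assuming that the state remains factorized, and without neglecting transitions of the geometry or backreaction. We use a smoothly regularized form of the factor ordering in which the constraint is of first order in the scalar field momentum. For any smooth potential, we construct the exact evolution with all modes present. Let $\varepsilon$ be the inverse volume of the universe in Planck-like units. A coherent state of the geometry follows an effective trajectory corrected by backreaction, and the mode $k$ departs from an explicit Gaussian state with probability $O(\varepsilon k^{-6})$. For an arbitrary state of bounded volume, the correlation functions are averages over such trajectories, up to $O(\sqrt{\varepsilon\ln(1/\varepsilon)})$. These estimates give an error bound for the Born–Oppenheimer equation on peaked states. They also show that, for widely spread states, no dressed metric reproduces the two-point functions in general.

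## I. Introduction

Primordial perturbations are the main link between quantum cosmology and observation. In Loop Quantum Cosmology (LQC) the initial singularity is replaced by a bounce, so the perturbations must be propagated through an epoch in which the Friedmann–Robertson–Walker (FRW) geometry is itself quantum. Predictions depend on how this coupled problem is reduced to a wave equation.

Two reductions are in common use: the hybrid approach [1] and the dressed metric approach [2,3]. Castelló Gomar, Fernández-Méndez, Mena Marugán, and Olmedo [1] formulated the first with Mukhanov–Sasaki (MS) variables and related the two by a change of factor ordering. They obtained a Schrödinger equation for the perturbations, and effective MS equations, from a Born–Oppenheimer (BO) ansatz. In this ansatz the state is a product at all times, its geometric factor evolves as if there were no perturbations, and transitions to other geometric states are discarded. The resulting error was not estimated.

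The formalism was later made fully gauge invariant and refined [4], but projection on a background state remains the standard derivation [5]. The existence of states of the coupled system that follow the effective dynamics has been an explicit assumption [6]. Two obstructions are also known. With background-independent annihilation variables, the MS Hamiltonian is not defined on the Fock vacuum [7]. Without regularization, the expectation values that define the dressed metric can diverge [8].

Several works go beyond the BO ansatz. Schander and Thiemann computed backreaction as a formal space-adiabatic series [9]. Second-order quantum moments have been evolved for a single mode [10], and self-consistent semiclassical equations have been postulated [11]. Bergeron, Małkiewicz, and Peter found entanglement and non-Gaussianity numerically in a fluid model truncated to two backgrounds and one mode, and noted that many modes could change the picture [12]. To our knowledge, none of these treatments bounds the difference from the exact dynamics.

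We prove such bounds here. They are uniform in the number of modes, and the main one, Eq. (36), does not require a semiclassical geometry. The difficulty is that the number of excited modes grows with the volume, so their total effect stays finite when the background becomes classical.

Our method borrows the expansion around a trajectory from Hepp [13], the counting of excitations from mean-field theory [14], and the use of a quadratic distance to a classical point from Golse and Paul [15]. For quantum subsystems of fixed size, related statements are known as quantum-classical molecular dynamics and as matrix-valued Egorov theorems [16]. They do not cover infinitely many modes with finite backreaction.

Section II recalls the constraint, and Sec. III introduces variables with good ultraviolet behavior. The exact evolution is constructed in Sec. IV and the effective equations in Sec. V. We compare them for peaked states in Sec. VI and for arbitrary states in Sec. VII. Section VIII deals with the MS equations and the BO ansatz, and Sec. IX contains the conclusions.

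## II. Perturbed FRW universes: The constraint

In this section we rewrite the model of Ref. [1] so that its small parameter is explicit. The spatial sections are flat three-tori of coordinate length $l_0$. The matter is a scalar field with homogeneous part $\phi$ and smooth potential $W$. We label the real MS modes $(v_k,\pi_k)$ by $k\in(2\pi/l_0)\mathbb Z^3\setminus\{0\}$, with cosines on one half of the lattice and sines on the other.

Let $\gamma$ be the Immirzi parameter and $\Delta$ the area gap. We choose units with $\hbar=c=8\pi G\gamma\sqrt\Delta=1$. From the volume $V$ and the usual connection variable $b$ we define

$$\varepsilon=l_0^{-3},\qquad x=\varepsilon V,\qquad \theta=2b,\qquad \{\theta,x\}=\varepsilon. \tag{1}$$

Thus $x$ is the cube of the scale factor, and $z=(\theta,x)$ lies on a cylinder. We assume $\varepsilon\le1/2$. With $\rho_c=3/(8\pi G\gamma^2\Delta)$, we set

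$$\rho=\rho_c\sin^2\frac\theta2,\qquad p=x\sqrt{2(\rho-W)},\qquad \lambda=\frac{x^{2/3}}{p}. \tag{2}$$

With the holonomy substitutions of Ref. [1], the zero mode of the Hamiltonian constraint is

$$\mathcal C=\pi_\phi^2-\frac{p^2}{\varepsilon^2}+\frac{x^{2/3}}{\varepsilon}\sum_k\left[\pi_k^2+(k^2+s)v_k^2\right], \tag{3}$$

$$s=x^{2/3}\left[\frac{4\pi G}{3}\frac{p^2}{x^2}\Big(19-\frac{9p^2}{x^2\rho}\Big)+W_{,\phi\phi}-\frac{16\pi G}{3}W+\frac{2p}{x}W_{,\phi}\cot\frac\theta2\right]. \tag{4}$$

In $s$ we have replaced $\pi_\phi$ by $p/\varepsilon$, as the quadratic truncation allows. At the same order, $\mathcal C=(\pi_\phi-H)(\pi_\phi+H)$, where

$$H=\frac h\varepsilon+\frac\lambda2\sum_k\left[\pi_k^2+(k^2+s)v_k^2\right],\qquad h=-p. \tag{5}$$

This is the factorized ordering of Sec. VI of Ref. [1]. Its positive-frequency solutions obey $i\partial_\phi\Psi=\hat H\Psi$.

We write $t=\phi-\phi_0\in[0,T]$ and denote $d/dt$ by a dot. For a function $f(z)$, let $X_f=(\partial_xf,-\partial_\theta f)$. The unperturbed effective dynamics of LQC is $\dot z=X_h(z)$, and conformal time is given by $d\eta=\lambda\,dt$.

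We fix a compact region $\mathcal U$ of points $(t,z)$ on which $x>0$ and $\rho>\max(W,0)$, so that $\phi$ is a good clock. All the functions above are smooth near $\mathcal U$, which may contain the bounce $\theta=\pi$.

## III. Formulation in terms of adiabatic variables

We now remove the ultraviolet obstruction, using a finite-order version of the diagonalization of Ref. [7]. A prime denotes $\lambda^{-1}(\partial_t+X_h\cdot\nabla)$ on background functions, and $d/d\eta$ on modes. For a complex function $w_k(t,z)$ with $\nu_k=\mathrm{Re}\,w_k>0$, let

$$a_k=\frac{w_kv_k+i\pi_k}{\sqrt{2\nu_k}},\qquad R_k=k^2+s-w_k^2+iw_k'. \tag{6}$$

The linearized equations $v_k'=\pi_k$ and $\pi_k'=-(k^2+s)v_k$ become

$$a_k'=-i\Big(\nu_k+\frac{\mathrm{Re}\,R_k}{2\nu_k}\Big)a_k-i\frac{R_k}{2\nu_k}\bar a_k. \tag{7}$$

A change of this type is made canonical for the whole truncated system by a shift of $z$ that is quadratic in the perturbations. The new quadratic Hamiltonian is then the generator of Eq. (7) [1,7]. Keeping the name $z$ for the shifted variables, we obtain

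$$H=\frac h\varepsilon+\sum_k\left[\omega_k|a_k|^2+\mathrm{Re}(\bar g_ka_k^2)\right],\qquad \omega_k=\lambda\Big(\nu_k+\frac{\mathrm{Re}\,R_k}{2\nu_k}\Big),\qquad g_k=\frac{\lambda R_k}{2\nu_k}. \tag{8}$$

Let $\kappa_k=\max(1,|k|)$. We choose

$$w_k=\begin{cases}\kappa_k,&|k|\le k_*,\\[1mm] |k|+\dfrac{s}{2|k|}+\dfrac{is'}{4k^2}-\dfrac{s^2+s''}{8|k|^3},&|k|>k_*.\end{cases} \tag{9}$$

Here $k_*\ge1$ is any constant large enough that $\nu_k\ge\kappa_k/2$ near $\mathcal U$. For $|k|>k_*$, both $w_k^2-k^2-s$ and $iw_k'$ equal $is'/(2|k|)-s''/(4k^2)+O(|k|^{-3})$. Hence $\omega_k=O(\kappa_k)$ and $g_k=O(\kappa_k^{-4})$, and the same holds for their derivatives in $t$ and $z$.

Tensor modes have the same Hamiltonian with a different smooth $s$, and can be included in all the sums below.

## IV. Quantization

In this section we define $\hat H$ and construct its evolution. The geometry is represented on a superselection lattice, with $\hat x|n\rangle=x_n|n\rangle$, $x_{n+1}=x_n+\varepsilon$, and $e^{i\hat\theta}|n\rangle=|n+1\rangle$. The modes are represented on Fock space, with $N_k=a_k^\dagger a_k$ and $N=\sum_kN_k$.

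We use Weyl ordering. If $f(z)=\int e^{i\xi\cdot z}\tilde f(d\xi)$, with $\xi\in\mathbb Z\times\mathbb R$, we define

$$\mathrm{Op}(f)=\int e^{i\xi_2\hat x/2}e^{i\xi_1\hat\theta}e^{i\xi_2\hat x/2}\,\tilde f(d\xi),\qquad \|f\|_r=\int(1+|\xi|)^r|\tilde f|(d\xi). \tag{10}$$

Then $\|\mathrm{Op}(f)\|\le\|f\|_0$ and $\mathrm{Op}(f)^\dagger=\mathrm{Op}(\bar f)$. The unitaries in Eq. (10) multiply with the phase $e^{-i\varepsilon(\xi_1\xi_2'-\xi_2\xi_1')/2}$. Expanding this phase gives, in operator norm,

$$\begin{aligned}\mathrm{Op}(f_1)\mathrm{Op}(f_2)&=\mathrm{Op}(f_1f_2)+O(\varepsilon\|f_1\|_1\|f_2\|_1),\\ \tfrac i\varepsilon[\mathrm{Op}(f_1),\mathrm{Op}(f_2)]&=\mathrm{Op}(X_{f_1}\cdot\nabla f_2)+O(\varepsilon\|f_1\|_2\|f_2\|_2).\end{aligned} \tag{11}$$

The coefficients in Eq. (8) are singular at $p=0$ and unbounded in $x$. We multiply them by a smooth function of compact support that equals one on $\mathcal U$; a smooth volume cutoff was also proposed in Ref. [8]. Uniformly in $t$, and for every $r$, we then have

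$$\|h\|_r\le C_r,\qquad \|\omega_k\|_r\le C_r\kappa_k,\qquad \|g_k\|_r\le C_r\kappa_k^{-4}. \tag{12}$$

Comparison with an integral also gives

$$\varepsilon\sum_k\kappa_k^{-4}\le C. \tag{13}$$

Up to the end of Sec. VII we use only these bounds, continuity in $t$, and the reality of $h$ and $\omega_k$. The coefficients may therefore contain ordering corrections of order $\varepsilon$. For example, multiplying each operator on both sides by a smooth function of $\hat x$ with compact support in $x>0$ preserves Eq. (12) and leaves the semilattices of Ref. [1] invariant.

From now on, $C$ denotes constants that depend on $T$ and on the constants in our hypotheses. They never depend on $\varepsilon$, $k$, the number of modes, or the initial point. We write $\|f\|$ for $\|f\|_r$ with a sufficiently large fixed $r$.

The quantum constraint is

$$i\dot\Psi=\hat H\Psi,\qquad \hat H=\frac{\mathrm{Op}(h)}\varepsilon+\sum_k\Big[\mathrm{Op}(\omega_k)N_k+\tfrac12\mathrm{Op}(g_k)a_k^{\dagger2}+\tfrac12\mathrm{Op}(\bar g_k)a_k^2\Big]. \tag{14}$$

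To solve it, first keep only the modes with $|k|\le\Lambda$, and let $H_M$ be the bounded compression of $\hat H$ to $N\le M$. The Hamiltonian is bounded relative to $N+1$ and changes $N$ by at most two. Thus $[(N+1)^j,H_M]$ is bounded relative to $(N+1)^j$, uniformly in $M$. By Gronwall's lemma, the propagators of $H_M$ are uniformly bounded in each norm $\|(N+1)^j\cdot\|$.

For $M'>M$, the difference $H_{M'}-H_M$ vanishes on states with $N<M-2$. Duhamel's formula then shows that these propagators converge, in each of those norms, on $\mathcal D=\bigcap_j\mathrm{Dom}\,N^j$. The limit is a unitary propagator $U_\Lambda$ that preserves $\mathcal D$.

Next let $\Psi_0\in\mathcal D$ be a unit vector with no quanta above $\Lambda$. Only pair creation contributes to $(\hat H_{\Lambda'}-\hat H_\Lambda)U_\Lambda\Psi_0$, and different modes give orthogonal vectors. Therefore

$$\|(U_{\Lambda'}-U_\Lambda)\Psi_0\|^2\le C\sum_{|k|>\Lambda}\kappa_k^{-8}\longrightarrow0 .$$

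The same holds backward in time, so $U_\Lambda$ converges strongly to a unitary propagator $U$. Since $\hat H_\Lambda$ converges on each occupation-number state, $\Psi=U\Psi_0$ solves Eq. (14) when tested on those states.

We carry out all estimates on $\mathcal D$ at finite $\Lambda$, and remove the cutoff at the end of Sec. VII.

## V. Effective equations with backreaction

In this section we introduce the dynamics with which $\Psi$ will be compared. The initial state is $\chi\otimes\psi_0$, where $\chi$ is a normalized state of the geometry. The state $\psi_0$ is annihilated by all the operators $\bar\alpha_k(0)a_k-\beta_k(0)a_k^\dagger$, with

$$|\alpha_k(0)|^2-|\beta_k(0)|^2=1,\qquad |\beta_k(0)|\le C\kappa_k^{-4}.$$

Nothing is assumed about the state at later times.

For each initial point $z_0$, consider the system

$$i\dot\alpha_k=\omega_k(z_t)\alpha_k+g_k(z_t)\bar\beta_k,\qquad i\dot\beta_k=\omega_k(z_t)\beta_k+g_k(z_t)\bar\alpha_k, \tag{15}$$

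$$\dot z_t=X_{h^{\rm eff}}(z_t),\qquad h^{\rm eff}(z)=h(z)+\varepsilon\sum_k\left[\omega_k(z)n_k+\mathrm{Re}\big(\bar g_k(z)m_k\big)\right]. \tag{16}$$

Here $n_k=|\beta_k|^2$ and $m_k=\alpha_k\beta_k$ are held fixed when differentiating in $z$.

Along any prescribed path, Eq. (15) gives $d|\beta_k|/dt\le|g_k|(1+|\beta_k|)$. With Eqs. (12) and (13), this implies

$$|\beta_k|\le C\kappa_k^{-4},\qquad \|h^{\rm eff}\|\le C. \tag{17}$$

Moreover, $\dot n_k=2\,\mathrm{Im}(g_k\bar m_k)$ and $i\dot m_k=2\omega_km_k+g_k(1+2n_k)$. Suppose that the coefficients change by $|\delta\omega_k|\le\kappa_ke(t)$ and $|\delta g_k|\le\kappa_k^{-4}e(t)$. Because $\omega_k$ is real, $y=|\delta m_k|+\kappa_k^4|\delta n_k|$ satisfies $\dot y\le Cy+C\kappa_k^{-3}e$. Hence

$$|\delta m_k|+\kappa_k^4|\delta n_k|\le C\kappa_k^{-3}\int_0^te . \tag{18}$$

Two paths therefore give right-hand sides of Eq. (16) that differ by at most $C(|\delta z|+\int_0^t|\delta z|)$. Picard iteration yields a unique solution on $[0,T]$, continuous in $z_0$. A cutoff changes the force by at most $C\varepsilon\sum_{|k|>\Lambda}\kappa_k^{-7}$, so the solutions converge as $\Lambda\to\infty$.

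Let $\Gamma(t)$ be the Fock evolution generated by the mode Hamiltonian evaluated at $z_t$. We start it at a Bogoliubov unitary, independent of $z_0$, with $\Gamma(0)|0\rangle=\psi_0$, so that $\Gamma^\dagger a_k\Gamma=\alpha_ka_k+\beta_ka_k^\dagger$. The Gaussian state $\psi_t=\Gamma(t)|0\rangle$ is annihilated by $c_k=\bar\alpha_ka_k-\beta_ka_k^\dagger$.

Write $\Psi=\Gamma\Phi$. Substitution in Eq. (14) shows that, up to a phase, $\Phi$ evolves exactly with

$$\tilde H=\frac{\mathrm{Op}(h^{\rm eff})}\varepsilon+\sum_k\Big[\mathrm{Op}(A_k)N_k+\tfrac12\mathrm{Op}(B_k)a_k^{\dagger2}+\tfrac12\mathrm{Op}(\bar B_k)a_k^2\Big]. \tag{19}$$

In the notation $f^\circ=f-f(z_t)$, the coefficients are

$$A_k=\omega_k^\circ(1+2n_k)+2\,\mathrm{Re}(\bar g_k^\circ m_k),\qquad B_k=2\omega_k^\circ\bar\alpha_k\beta_k+g_k^\circ\bar\alpha_k^2+\bar g_k^\circ\beta_k^2 . \tag{20}$$

By Eqs. (12) and (17),

$$A_k(z_t)=B_k(z_t)=0,\qquad \|A_k\|\le C\kappa_k,\qquad \|B_k\|\le C\kappa_k^{-3}. \tag{21}$$

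We call $\tilde U(t,t')$ the propagator of $\tilde H$. It still contains every transition of the geometry.

## VI. Peaked states of the geometry

We now bound those transitions. To measure the distance to a point $z$, we introduce

$$d_z(z')=2-2\cos(\theta'-\theta)+\frac{(x'-x)^2}{1+(x'-x)^2},\qquad L_z=\mathrm{Op}(d_z)+\varepsilon. \tag{22}$$

The norms of $d_z$ are finite and independent of $z$, and $\varepsilon\le L_z\le6$. We need three inequalities, valid for every vector $Y$:

$$\|\mathrm{Op}(f)Y\|\le C\|f\|\,\|L_z^{1/2}Y\|\qquad\text{if }f(z)=0, \tag{23a}$$

$$\|[L_z,\mathrm{Op}(f)]Y\|\le C\varepsilon\|f\|\,\|L_z^{1/2}Y\|, \tag{23b}$$

$$\|L_z^{1/2}\mathrm{Op}(f)Y\|\le C\|f\|\,\|L_zY\|\qquad\text{if }f(z)=0. \tag{23c}$$

For (23a), subtract $e^{i\xi\cdot z}$ from the integrand of Eq. (10). Acting on $Y$, the difference has norm at most

$$\|(e^{i\xi_1(\hat\theta-\theta)}-1)Y\|+\|(e^{i\xi_2(\hat x-x)}-1)Y\|+\varepsilon|\xi|^2\|Y\|.$$

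Now use $|e^{i\xi_1y}-1|\le|\xi_1||e^{iy}-1|$ and $|e^{i\xi_2y}-1|\le C(1+|\xi_2|)|y|/\sqrt{1+y^2}$, and integrate over $\xi$.

Inequality (23b) follows from Eqs. (11) and (23a), because $\nabla d_z$ vanishes at $z$.

For (23c), normalize $\|f\|=1$ and put $F=\mathrm{Op}(f)$ and $y=\|L_z^{1/2}FY\|$. The first two inequalities give

$$y^2=\langle F^\dagger FY,L_zY\rangle+\langle FY,[L_z,F]Y\rangle\le Cy\|L_zY\|+C\varepsilon\|L_z^{1/2}Y\|^2 .$$

Since $\varepsilon L_z\le L_z^2$, this yields $y\le C\|L_zY\|$.

Our main tool is the operator

$$K_t=L+\varepsilon E,\qquad L=L_{z_t},\qquad E=\sum_k\kappa_kN_k, \tag{24}$$

whose two terms commute. It measures the dispersion of the geometry and the excitation of the modes together. From Eqs. (11), (16), and (19), its total derivative $\dot K=\partial_tK+i[\tilde H,K]$ is

$$\dot K=\mathrm{Op}\big(X_{h^{\rm eff}}^\circ\cdot\nabla d_{z_t}\big)+O(\varepsilon)+i\sum_k[\mathrm{Op}(A_k),L]N_k+\sum_k\big(F_ka_k^{\dagger2}+F_k^\dagger a_k^2\big), \tag{25}$$

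where $F_k=\frac i2[\mathrm{Op}(B_k),L]-i\varepsilon\kappa_k\mathrm{Op}(B_k)$. We show that each term, acting on $\Phi$, has norm at most $C\|K\Phi\|$.

i) The first symbol is a sum of products of two functions that vanish at $z_t$. Equations (11), (23a), and (23c) bound this term by $C\|L\Phi\|$. The $O(\varepsilon)$ term obeys the same bound.

ii) On each occupation-number eigenspace, the sum containing $N_k$ has norm at most $C\varepsilon\sum_k\kappa_kN_k$. It is therefore bounded by $C\|\varepsilon E\Phi\|$.

iii) By Eqs. (21), (23a), and (23b), both $\|F_kY\|$ and $\|F_k^\dagger Y\|$ are at most $\tau_k\|L^{1/2}Y\|$, with $\tau_k=C\varepsilon\kappa_k^{-2}$. Equation (13) gives $\sum_k\tau_k^2\le C\varepsilon$. Let $\Phi$ have exactly $j$ quanta, put $Y=L^{1/2}\Phi$, and let $\Phi'$ be a unit vector with $j\pm2$ quanta. Using $\|a_k^\dagger Y\|\le\|Y\|+\|a_kY\|$, we get

$$\begin{aligned}\Big|\Big\langle\Phi',\sum_kF_ka_k^{\dagger2}\Phi\Big\rangle\Big|&\le\sum_k\tau_k\|a_k\Phi'\|\big(\|Y\|+\|a_kY\|\big),\\ \Big|\Big\langle\Phi',\sum_kF_k^\dagger a_k^2\Phi\Big\rangle\Big|&\le\sum_k\tau_k\big(1+\|a_k\Phi'\|\big)\|a_kY\|.\end{aligned} \tag{26}$$

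By the Cauchy–Schwarz inequality, both sums are at most $C[\sqrt{\varepsilon(j+2)}+\varepsilon(j+2)]\|Y\|$. This is at most $C\|K\Phi\|$, because $\varepsilon(N+2)\le2K$, $L\le K$, and $L\le6$. For each of the two operators, different values of $j$ have orthogonal images, so the bound extends to all $\Phi$.

Now $i\partial_t(K\Phi)=\tilde HK\Phi+i\dot K\Phi$, so $|\partial_t\|K\Phi\||\le C\|K\Phi\|$. Gronwall's lemma and the operator monotonicity of the square root give, for either order of $t$ and $t'$,

$$\|K_t^q\,\tilde U(t,t')\Phi\|\le C\|K_{t'}^q\Phi\|,\qquad q=1,\ \tfrac12 . \tag{27}$$

Take $\Phi(0)=\chi\otimes|0\rangle$ and define the initial dispersion by $\sigma^2=\langle\chi,L_{z_0}\chi\rangle$. Equation (27) gives $\|L^{1/2}\Phi\|\le C\sigma$. For a single mode,

$$i\partial_t(a_k\Phi)=[\tilde H+\mathrm{Op}(A_k)]a_k\Phi+a_k^\dagger\mathrm{Op}(B_k)\Phi. \tag{28}$$

The operator in brackets is symmetric, so the large coefficient $A_k$ does not affect the norm. Hence $\partial_t\|a_k\Phi\|\le C\kappa_k^{-3}(\sigma+\|a_k\Phi\|)$, with $a_k\Phi(0)=0$. Integrating and returning to $\Psi$, we obtain our first result.

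**Result 1.** *For every normalized $\chi$, every $z_0$, every mode $k$, and all $t\in[0,T]$, the exact solution satisfies*

$$\langle L_{z_t}\rangle_\Psi\le C\sigma^2,\qquad \langle c_k^\dagger c_k\rangle_\Psi\le C\sigma^2\kappa_k^{-6}. \tag{29}$$

The second quantity bounds the probability that the mode is not in the Gaussian state predicted by Eq. (15). The coherent states introduced next have $\sigma^2=O(\varepsilon)$. Thus there exist exact solutions of the coupled system that follow effective trajectories through the bounce.

## VII. Arbitrary states of the geometry

Result 1 gives no approximation when $\sigma$ is of order one. A general state is a superposition of about $1/\varepsilon$ coherent states, and we must control their interference. In this section we do so with the case $q=1$ of Eq. (27).

Choose a smooth, real, even function $\zeta$ supported in $[-1,1]$, with $\int\zeta^2=1$. Define

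$$|z\rangle=\varepsilon^{1/4}\sum_n\zeta\Big(\frac{x_n-x}{\sqrt\varepsilon}\Big)e^{-in\theta}|n\rangle,\qquad d\mu_0=\frac{d\theta\,dx}{2\pi\varepsilon}. \tag{30}$$

These vectors have bounded norm. Integration over $\theta$ and then $x$ gives $\int|z\rangle\langle z|\,d\mu_0=1$. Therefore $d\mu_\chi=|\langle z|\chi\rangle|^2d\mu_0$ is a probability measure, the Husimi distribution of $\chi$. In addition,

$$\|L_z|z\rangle\|\le C\varepsilon,\qquad \int[d_z(z')+\varepsilon]\,|\langle z'|Y\rangle|^2d\mu_0(z')\le C\|L_z^{1/2}Y\|^2 . \tag{31}$$

The first bound holds because $|x_n-x|\le\sqrt\varepsilon$ on the support, while $2-2\cos(\hat\theta-\theta)$ acts on $\zeta$ as a second difference of step $\sqrt\varepsilon$.

For the second, compute $\int d_z(z')|z'\rangle\langle z'|\,d\mu_0$. The function of $\hat x$ is convolved with an even kernel of width $\sqrt\varepsilon$. The cosine is multiplied by $\int\zeta(y)\zeta(y+\sqrt\varepsilon)\,dy=1+O(\varepsilon)$. The result is thus $\mathrm{Op}(d_z)+O(\varepsilon)$, as required.

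We also need moments of individual modes. Let $P$ be a monomial in creation and annihilation operators, and let $\kappa_P$ be the largest $\kappa_k$ in it (one if $P=1$). Let $Q$ range over the monomials in the same modes whose degree is at most that of $P$. Constants may now depend on this degree. Writing $[Q,N_k]=j_kQ$, we have

$$i\partial_t(Q\Phi)=\Big[\tilde H+\sum_kj_k\mathrm{Op}(A_k)\Big]Q\Phi+\frac12\sum_k\Big(\mathrm{Op}(B_k)[Q,a_k^{\dagger2}]+\mathrm{Op}(\bar B_k)[Q,a_k^2]\Big)\Phi. \tag{32}$$

The first bracket is symmetric, and the commutators are combinations of monomials in the same finite family. Gronwall's lemma gives $\|Q\Phi\|\le C\|\chi\|$ whenever $\Phi(0)=\chi\otimes|0\rangle$.

Now take $\Phi(0)=|z\rangle\otimes|0\rangle$, and use the trajectory that starts at $z$. Applying $K$ to Eq. (32), and using the bound on $\dot K$ together with Eq. (23b), we find

$$\partial_t\|KQ\Phi\|\le C\max_{Q'}\|KQ'\Phi\|+C\varepsilon\kappa_P .$$

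The initial values are at most $C\varepsilon\kappa_P$ by Eq. (31). Hence

$$\|K_tQ\Phi(t)\|\le C\varepsilon\kappa_P. \tag{33}$$

Consider an observable $\mathrm{Op}(f)P$ with $\|f\|\le C$. Its exact expectation value at time $t$ is $\langle\chi,\mathcal M\chi\rangle$, where

$$\mathcal M=J^\dagger\tilde U(0,t)\,\mathrm{Op}(f)P_t\,\tilde U(t,0)J,\qquad J\chi=\chi\otimes|0\rangle,\qquad P_t=\Gamma(t)^\dagger P\,\Gamma(t).$$

The operator $\mathcal M$ is bounded, and it does not depend on the trajectory used to define $\tilde U$ and $\Gamma$. We can therefore evaluate $\mathcal M|z\rangle$ with the trajectory that starts at $z$.

The effective prediction on that trajectory is $o(z)=f(z_t)\langle0|P_t|0\rangle$. Let $r_z=[\mathcal M-o(z)]|z\rangle$. Since $J^\dagger P_tJ=\langle0|P_t|0\rangle$, the Heisenberg equation for the fixed operator $P_t$ gives

$$r_z=J^\dagger\tilde U(0,t)\mathrm{Op}(f^\circ)P_t\Phi(t)+if(z_t)\int_0^tJ^\dagger\tilde U(0,t')\,[\tilde H(t'),P_t]\,\Phi(t')\,dt'. \tag{34}$$

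By Eq. (21), every term here has the form $J^\dagger\tilde U(0,t')\mathrm{Op}(f_1)Q\Phi(t')$, with $f_1(z_{t'})=0$ and $\|f_1\|\le C\kappa_P$. Since $L_z^{1/2}J^\dagger=J^\dagger K_0^{1/2}$, Eq. (27) bounds its $L_z^{1/2}$-weighted norm by

$$C\|K_{t'}^{1/2}\mathrm{Op}(f_1)Q\Phi\|\le C\kappa_P\|K_{t'}Q\Phi\|.$$

In this step we used Eq. (23c) for the part $L$ of $K$, and Eq. (23a) for the part $\varepsilon E$. Equation (33) then yields

$$\|L_z^{1/2}r_z\|\le C\varepsilon\kappa_P^2. \tag{35}$$

Finally, let $\chi$ be supported in a fixed bounded interval of $x$. Then $\langle z|\chi\rangle$ vanishes outside a bounded part $Z$ of the cylinder. The resolution of the identity gives

$$\Big|\langle\chi,\mathcal M\chi\rangle-\int o\,d\mu_\chi\Big|^2=\Big|\int_Z\langle\chi,r_z\rangle\langle z|\chi\rangle\,d\mu_0\Big|^2\le\int_Z|\langle\chi,r_z\rangle|^2d\mu_0 .$$

Insert the identity once more in $\langle\chi,r_z\rangle$, and apply the Cauchy–Schwarz inequality with weight $d_z+\varepsilon$. By Eqs. (31) and (35),

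$$|\langle\chi,r_z\rangle|^2\le C\varepsilon^2\kappa_P^4\int\frac{d\mu_\chi(z')}{d_z(z')+\varepsilon}.$$

The cylinder is two-dimensional and $d_z(z')\ge C^{-1}\min(1,|z-z'|^2)$. Hence, uniformly in $z'$,

$$\int_Z\frac{d\mu_0(z)}{d_z(z')+\varepsilon}\le\frac C\varepsilon\ln\frac1\varepsilon .$$

The last three inequalities give our main result.

**Result 2.** *For every normalized $\chi$ supported in a fixed bounded interval of $x$, and all $t\in[0,T]$,*

$$\Big|\langle\mathrm{Op}(f)P\rangle_{\Psi}-\int d\mu_\chi(z_0)\,f(z_t)\,\langle\psi_t,P\psi_t\rangle\Big|\le C\kappa_P^2\sqrt{\varepsilon\ln(1/\varepsilon)}. \tag{36}$$

*Here $(z_t,\psi_t)$ is the solution of Eqs. (15) and (16) that starts at $(z_0,\psi_0)$. The constant depends on the interval, on $\|f\|$, and on the degree of $P$, but not on $\chi$.*

It remains to remove the cutoff. The states converge in norm by Sec. IV, and the trajectories converge by Sec. V. The bounds $\|Q\Psi\|\le C$ hold for monomials of every degree, uniformly in $\Lambda$, so the expectation values converge as well. Results 1 and 2 therefore hold with all modes present.

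## VIII. Mukhanov–Sasaki equations and validity of the Born–Oppenheimer ansatz

In this section we draw the physical consequences. Trajectories that stay in $\mathcal U$ do not depend on the regularization outside it. On them, define $u_k=(\alpha_k+\bar\beta_k)/\sqrt{2\nu_k}$.

For $|k|\le k_*$, Eq. (8) gives $\omega_k-g_k=\lambda\kappa_k$ and $\omega_k+g_k=\lambda(k^2+s)/\kappa_k$. Equation (15) then becomes

$$\frac{d^2u_k}{d\eta^2}+\left[k^2+s(z_t)\right]u_k=0,\qquad d\eta=\lambda(z_t)\,d\phi. \tag{37}$$

This is the hybrid MS equation, evaluated on the backreacted trajectory. For $|k|>k_*$, Eq. (15) reduces to it when the backreaction force is dropped.

To define the exact power spectrum, let $f_k$ be $\kappa_k/(2\nu_k)$ times the regularizing function, and put

$$\mathcal P_k=\kappa_k^{-1}\big\langle\mathrm{Op}(f_k)(a_k+a_k^\dagger)^2\big\rangle_\Psi,\qquad \mathcal P_k^{\rm eff}(z_0)=\kappa_k^{-1}f_k(z_t)|\alpha_k+\bar\beta_k|^2 .$$

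In $\mathcal U$ the second expression equals $|u_k|^2$, which is of order $1/\kappa_k$. We then have relative error bounds that are *uniform in $k$*:

$$\kappa_k\big|\mathcal P_k-\mathcal P_k^{\rm eff}(z_0)\big|\le C\sigma,\qquad \kappa_k\Big|\mathcal P_k-\int\mathcal P_k^{\rm eff}d\mu_\chi\Big|\le C\big[\varepsilon\ln(1/\varepsilon)\big]^{1/3}. \tag{38}$$

The first follows from Eqs. (23a) and (29), on writing $a_k+a_k^\dagger=(\alpha_k+\bar\beta_k)c_k+\text{H.c.}$

For the second, put $e=\sqrt{\varepsilon\ln(1/\varepsilon)}$. Equation (36) bounds the left-hand side by $C\kappa_k^2e$. On the other hand, the argument of Eq. (28) applied to $\hat H$ gives $\|a_k\Psi\|\le C\kappa_k^{-4}$. Together with Eq. (36) for $P=1$, this gives the bound $C(e+\kappa_k^{-4})$. The smaller of the two bounds is at most $Ce^{2/3}$.

We now compare with the BO equation of Ref. [1]. In our variables, it evolves $\chi$ with $\mathrm{Op}(h)/\varepsilon$, and replaces $\omega_k$ and $g_k$ in Eq. (15) by their expectation values on $\chi(t)$. Three conclusions follow.

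a) *It is accurate for peaked states with small backreaction.* Let $z_t^0$ be the unperturbed trajectory, and let $\mathcal B=\sup_t|X_{h^{\rm eff}-h}(z_t)|$. Gronwall's lemma gives $|z_t-z_t^0|\le C\mathcal B$. Result 1, with no modes present, shows that $\chi(t)$ has dispersion at most $C\sigma$ around $z_t^0$. Equation (18) therefore applies with $e(t)=C(\sigma+\mathcal B)$. By Eq. (38), the BO power spectrum has relative error at most $C(\sigma+\mathcal B)$, uniformly in $k$. Both $\sigma$ and $\mathcal B$ can be computed without solving the quantum problem.

b) *A large volume does not remove backreaction.* As $\varepsilon\to0$, the sum $\varepsilon\sum_k$ becomes $\int d^3k/(2\pi)^3$. For an example, take $W=0$ and put $y=x^{1/3}\sqrt\rho$, so that $\lambda=1/(\sqrt2\,y)$ and $s=8\pi Gy^2/3$. Start with $\alpha_k=\sqrt2$ and $\beta_k=i$ for $|k|\le1$, and with the vacuum for the other modes. At $t=0$,

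$$h^{\rm eff}-h\longrightarrow\frac{\lambda\,(8/5+s)}{12\pi^2},$$

whose gradient vanishes only where $s=8/5$. For other initial points, $z_t$ and $z_t^0$ stay a finite distance apart as $\varepsilon\to0$, at any sufficiently small fixed $t>0$.

Let $\Psi_{\rm BO}$ be any normalized product state with geometric factor $\chi(t)$. Evaluating $\langle\Psi,\mathrm{Op}(d_{z_t})\Psi_{\rm BO}\rangle$ with Eq. (23a) on each side gives $d_{z_t}(z_t^0)\,|\langle\Psi,\Psi_{\rm BO}\rangle|\le C\sigma$. For coherent $\chi$ in this example, the exact state thus becomes orthogonal to the BO state as $\varepsilon\to0$.

c) *For widely spread states, no dressed metric suffices in general.* For $|k|\le k_*$, consider

$$\mathcal I_k=\langle v_k^2\rangle\langle\pi_k^2\rangle-\tfrac14\langle v_k\pi_k+\pi_kv_k\rangle^2=\big(\langle N_k\rangle+\tfrac12\big)^2-|\langle a_k^2\rangle|^2 .$$

Initially $\mathcal I_k=1/4$. Any self-adjoint quadratic Hamiltonian for the mode with numerical coefficients preserves this value. This includes propagation on any FRW metric, whatever averaging is used to define it.

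For two solutions of Eqs. (15) and (16), the second marked with a tilde, direct expansion gives

$$(n+\tfrac12)(\tilde n+\tfrac12)-\mathrm{Re}(\bar m\tilde m)=\tfrac14+\tfrac12|\bar\alpha\tilde\beta-\bar{\tilde\alpha}\beta|^2 .$$

Result 2 therefore implies

$$\mathcal I_k=\frac14+\frac12\iint|\bar\alpha_k\tilde\beta_k-\bar{\tilde\alpha}_k\beta_k|^2\,d\mu_\chi\,d\mu_\chi+O\big(\sqrt{\varepsilon\ln(1/\varepsilon)}\big). \tag{39}$$

For vacuum initial data, $\beta_k=-itg_k+O(t^2)$, so the second term equals $t^2\,\mathrm{Var}_{\mu_\chi}(g_k)+O(t^3)$, uniformly in $\varepsilon$. If $W=0$ and $|k|\le1$, then in $\mathcal U$

$$g_k=\frac1{2\sqrt2}\Big(\frac{8\pi G}3\,y-\frac{1-k^2}{y}\Big), \tag{40}$$

which is strictly increasing in $y$. Take for $\chi$ an equal superposition of two coherent states with different values of $y$. At small fixed $t>0$, the difference $\mathcal I_k-1/4$ then stays bounded away from zero as $\varepsilon\to0$. The dressed metric description fails at leading order, already for two-point functions.

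Result 2 also gives $\langle v_k^4\rangle-3\langle v_k^2\rangle^2=3\,\mathrm{Var}_{\mu_\chi}(|u_k|^2)$ for these modes, up to the error in Eq. (39). That a quantum background produces non-Gaussianity was observed in Ref. [12]. In the present model, its entire leading part is that of a classical mixture, and interference between branches is contained in the error term.

## IX. Conclusions

We have constructed the exact evolution of the hybrid model in its factorized ordering, with all modes present, and have bounded its distance from an effective description. The factorization and the absence of transitions assumed in Ref. [1] are no longer needed. Peaked states follow one trajectory with backreaction. General states give the Husimi average over such trajectories, each with its own MS equation and conformal time. The average must be taken over the solutions, whereas the BO and dressed metric prescriptions take it over the coefficients of the equation. Applications of the dressed metric to widely spread geometries [17] should be reexamined with Eq. (36).

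The results have four limitations. First, they concern the first-order constraint with smoothly regularized coefficients. We have not treated the symmetric second-order ordering of Ref. [1], nor the unregularized spectral square root. Second, they hold on finite intervals in which $\phi$ is a good clock. Such an interval may contain the bounce but not a turning point of the inflaton, and the constants grow with its length. Third, we have not evaluated the constants, and we do not claim that the rates in Eqs. (36) and (38) are optimal. Fourth, the action is truncated at quadratic order, and the size of the backreaction depends on the finite part of the vacuum subtraction. A different subtraction adds a function to $h$, and is covered by the proofs as long as Eq. (12) holds.
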